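\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{TA}{Theorem A}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\rr}{\mathrm{r}}
\newcommand{\brr}{\bar{\mathrm{r}}}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\val}{val}
\newcommand{\se}{\mathsf{e}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\sh}{\mathsf{h}}

\begin{document}

\title[Intersections in free groups and noncomputable constants]
{The number of intersections of subgroups in free groups and noncomputable constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For finitely generated subgroups $H,K$ of a free group, let $|S(H,K)|$ be the number of double cosets $HsK$ with $H\cap sKs^{-1}\ne\{1\}$. Let $\kappa(H)$ be the least real number such that $|S(H,K)|\le\kappa(H)\rr(K)$ for all $K$, where $\rr(K)$ is the rank of $K$. Ivanov showed by linear programming that the analogous constant for the sum of the reduced ranks of these intersections is rational and computable. We construct a subgroup $H$ for which $\kappa(H)$ is a noncomputable real number. In fact, every recursively enumerable Turing degree occurs. We also prove that no algorithm finds $\kappa(H)$ from $H$ with an error less than $1/2$. Both results remain true if an intersection of rank $r$ is counted with weight $r^\alpha$, for any fixed $\alpha\in[0,1)$.
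\end{abstract}

\maketitle

\section{Introduction}

Let $H$ and $K$ be finitely generated subgroups of a free group $F$ of finite rank. We write $\rr(H)$ for the rank of $H$ and put $\brr(H):=\max(\rr(H)-1,0)$. By a theorem of Howson \cite{Ho}, the group $H\cap K$ is finitely generated. Walter Neumann \cite{N2} considered all the intersections $H\cap sKs^{-1}$ at once. He proved that the double cosets $HsK$ for which this intersection is nontrivial have a finite set of representatives $S(H,K)$. His strengthening
\begin{equation}\label{shn}
\sum_{s\in S(H,K)}\brr(H\cap sKs^{-1})\le\brr(H)\brr(K)
\end{equation}
of Hanna Neumann's conjecture \cite{N1} is now a theorem of Friedman \cite{Fr} and Mineyev \cite{Mi}. Ivanov \cite{Iv} studied the best constant that can replace $\brr(H)$ in \eqref{shn} when $H$ is fixed and $K$ varies. He identified it with the value of a linear program. It is therefore rational and computable, and it is attained by a subgroup $K$ whose size is bounded explicitly.

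\smallskip
Inequality \eqref{shn} ignores cyclic intersections, so it gives no bound on the size of $S(H,K)$. If $H$ is a maximal cyclic subgroup, then $|S(H,K)|\le\rr(K)$. This is Wise's $w$-cycles conjecture, proved by Helfer and Wise \cite{HW} and by Louder and Wilton \cite{LW}. For arbitrary $H$ and $K$, Linton \cite{Li} bounded the number of conjugacy classes of the intersections in terms of $\rr(H)$ and $\rr(K)$.

\smallskip
We study the best constant in this counting problem, namely
\begin{equation}\label{kappa}
\kappa(H):=\sup_K\frac{|S(H,K)|}{\rr(K)},
\end{equation}
where $K$ runs over the nontrivial finitely generated subgroups of $F$. It is always finite, see Section~2. In view of Ivanov's theorem and of the cyclic case, one might expect $\kappa(H)$ to be rational and computable. Our main result shows that it need be neither. The Turing degree of a real number is that of the set of rationals below it.

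\begin{thm}\label{th1}
Let $E$ be a recursively enumerable set of positive integers. There are a free group $F$ of finite rank and a finitely generated subgroup $H$ of $F$ with the following properties.

\smallskip
{\rm(a)} The number $\kappa(H)$ has the same Turing degree as $E$.

\smallskip
{\rm(b)} If $E$ is not recursive, then $\kappa(H)$ is noncomputable, hence transcendental, and the supremum \eqref{kappa} is not attained. For this fixed $H$, no algorithm decides, given a rational $q$, whether $|S(H,K)|\le q\,\rr(K)$ for all finitely generated $K$.

\smallskip
{\rm(c)} If $E$ is not recursive, then no recursive function of $n$ bounds the least size of the Stallings graph of a subgroup $K$ with $|S(H,K)|>(\kappa(H)-\frac1n)\rr(K)$.
\end{thm}

When $H$ is part of the input, even a rough estimate of $\kappa(H)$ is impossible.

\begin{thm}\label{th2}
There is an algorithm that takes a Turing machine and returns a finitely generated subgroup $H$ of a free group and an integer $N$, such that $\kappa(H)=N$ if the machine halts and $\kappa(H)\le N-1$ otherwise.
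\end{thm}

The intersections may also be weighted according to their ranks. Fix a rational number $\theta$ with $0\le\theta<1$, and call a function $f$ on the positive integers a \emph{$\theta$-weight} if
\[
f(1)=1\qquad\text{and}\qquad 0\le f(r)\le 1+\theta(r-1)\quad\text{for all }r.
\]
For example, $f(r)=r^\alpha$ is a $\theta$-weight if $0\le\alpha\le\theta$. Put
\[
\kappa_f(H):=\sup_K\frac1{\rr(K)}\sum_{s\in S(H,K)}f\bigl(\rr(H\cap sKs^{-1})\bigr).
\]

\begin{thm}\label{th3}
The subgroups $H$ in Theorems~\ref{th1} and~\ref{th2} can be chosen so that $\kappa_f(H)=\kappa(H)$ for every $\theta$-weight $f$.
\end{thm}

The proofs use one deep result, stated below as Theorem~A. It is the undecidability theorem for subgroup tests with which Bowen, Chapman, Lubotzky and Vidick \cite{BCLV}, \cite{BCV}, building on \cite{MIP}, refuted the Aldous--Lyons conjecture. A subgroup test examines a finite action of a free group, and it can require a word to move a point. In \eqref{kappa}, on the other hand, $K$ may have infinite index and only closed paths are counted. Section~3 overcomes this difference and converts the value of any test exactly into a constant $\kappa(H)$. It exploits the fact that a component of a pullback is counted once however many circles it contains. This forces a nearly optimal $K$ to choose just one label at almost every relevant vertex, and different labels certify that two vertices are different.

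\smallskip
Theorem~A concerns a sequence of tests. To obtain a single subgroup, we combine the sequence into one test in Section~4. There we use the classical simulation of Turing machines by local rules, see \cite{Be}. The idea of storing infinitely many answers in the digits of one density is taken from work on ground state energies by Aharonov and Irani \cite{AI} and Watson and Cubitt \cite{WC}.

\section{Preliminaries}

A \emph{graph} over a finite alphabet $\Sigma$ will mean a finite directed graph with edges labelled by $\Sigma$, in which distinct edges with the same label have distinct initial vertices and distinct terminal vertices. Graphs need not be connected. If $x$ is a vertex and $w$ is a reduced word, then $xw$ denotes the end of the path that starts at $x$ and reads $w$, when this path exists. We write $b(X)$ for the first Betti number of $X$. For $\Sigma'\subseteq\Sigma$, the subgraph $X_{\Sigma'}$ consists of all vertices of $X$ and the edges labelled by $\Sigma'$.

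\smallskip
The pullback $Y\times X$ has pairs of vertices as its vertices and pairs of equally labelled edges as its edges. Connected graphs $Y$ and $X$ represent, up to conjugacy, finitely generated subgroups $H$ and $K$ of the free group $F(\Sigma)$, and every finitely generated subgroup is so represented. The components of $Y\times X$ that are not trees correspond bijectively to the elements $s\in S(H,K)$, and their Betti numbers are the ranks $\rr(H\cap sKs^{-1})$, see \cite{St}, \cite{N2}. The preimage of a maximal tree of $X$ is a forest. Hence $b(Y\times X)$ is at most $b(X)$ times the number of edges of $Y$, which shows that $\kappa(H)$ and $\kappa_f(H)$ are finite.

\smallskip
For a cyclically reduced word $u$, let $C_u$ be the circle that reads $u$. A \emph{$u$-cycle} in $X$ is a component of $C_u\times X$ that is not a tree. It is a circle covering $C_u$ with some \emph{degree} $k\ge1$, and we also view it as a closed path in $X$ reading $u^k$. At most $|u|$ such cycles pass through a given vertex or edge of $X$.

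\smallskip
A \emph{local function} over a finite nonempty alphabet $S$ consists of a finite set $W$ of nontrivial elements of $F(S)$ and a map $\ph$ from the subsets of $W$ to the nonnegative integers. If $F(S)$ acts on a set $\Omega$ from the right and $x\in\Omega$, we put $\ph(x):=\ph(\{w\in W\mid xw=x\})$. The \emph{value} of $\ph$ is
\[
\val(\ph):=\sup_\Omega\frac1{|\Omega|}\sum_{x\in\Omega}\ph(x),
\]
where $\Omega$ runs over the nonempty finite $F(S)$-sets. Transitive sets give the same supremum. A local function with values in $\{0,1\}$ is a \emph{test}. A test is \emph{satisfiable} if it equals $1$ at every point of some nonempty finite $F(S)$-set.

\begin{TA}[\cite{BCLV}, \cite{BCV}]
There is an algorithm that takes a Turing machine and returns a test $\psi$ and a rational $\delta>0$ with the following property. If the machine halts, then $\psi$ is satisfiable. Otherwise, $\val(\psi)\le1-\delta$.
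\end{TA}

This is \cite[Theorem~1.1]{BCV} combined with the reduction of tailored games to subgroup tests in \cite{BCLV}. The loss in that reduction is an explicit function of the game, which gives $\delta$. A subgroup test is defined in \cite{BCLV} as a probability distribution on finitely many tests in our sense, and we take $\psi$ to be their product.

\begin{lemma}\label{complete}
Suppose that each $s\in S$ acts on a finite set $U$ by a partial injection $U\to U$ that is undefined at no more than $\eta$ points. Then these maps extend to an action of $F(S)$ on $U$. For each reduced word $w$, the original maps already define $xw$ for all but at most $|w|\eta$ points $x\in U$.
\end{lemma}

\begin{proof}
A partial injection of $U$ extends to a permutation, and its inverse is undefined at equally many points. Every prefix of $w$ acts injectively where it is defined. So at most $\eta$ starting points are lost at each letter of $w$.
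\end{proof}

\begin{lemma}\label{three}
In Theorem~A one may take all tests to be over the alphabet $C=\{c_1,c_2,c_3\}$.
\end{lemma}

\begin{proof}
Let $\psi$ be a test over $S=\{s_0,\dots,s_{m-1}\}$ whose set of words $W$ has total length $\ell$. Adding unused letters, we assume that $m\ge3$. Define a homomorphism $w\mapsto\hat w$ from $F(S)$ to $F(C)$ by $\hat s_i=c_1^ic_2c_1^{-i}$. In an $F(C)$-set, let $U$ be the set of fixed points of $c_3$. Define a test $\psi'$ by letting $\psi'(x)=1$ exactly when
\begin{itemize}
\item one of the points $x,xc_1,\dots,xc_1^{m-1}$ is in $U$, and
\item if $x\in U$, then all $x\hat s_i$ are in $U$ and $\psi(\{w\in W\mid x\hat w=x\})=1$.
\end{itemize}

Suppose that $\psi=1$ on $\Omega$. On $\Omega\times\mathbb Z_m$, put $(x,i)c_1=(x,i+1)$ and $(x,i)c_2=(xs_i,i)$, and let $c_3$ be a permutation with fixed set $\Omega\times\{0\}$. Then $(x,0)\hat s_i=(xs_i,0)$, so $\psi'=1$ everywhere.

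Now suppose that $\val(\psi)\le1-\delta$, and let $\psi'$ vanish at $\eta$ points of a finite $F(C)$-set $\Omega'$. Then $|\Omega'|-\eta\le m|U|$. Lemma~\ref{complete}, applied to the maps $\hat s_i$ on $U$, gives an action of $F(S)$ on $U$ in which $\psi$ vanishes at no more than $(\ell+1)\eta$ points. Thus $\delta|U|\le(\ell+1)\eta$, and $\val(\psi')\le1-\delta'$ for $\delta'=(1+m(\ell+1)/\delta)^{-1}$.
\end{proof}

\section{The graph $Y[\ph]$}

In this section $\theta$ is fixed as in the Introduction, and $\ph$ is a local function over an alphabet $S$ of $d$ letters. We will construct a subgroup $H$ for which $\kappa(H)$ differs from
\[
\gamma:=\frac{\val(\ph)}{d+2}
\]
by a known integer.

\smallskip
Enlarge the set $W$ of words of $\ph$ so that $S\subseteq W$. Take a new letter $z$ and put
\[
A:=S\cup\{z\},\qquad W':=W\cup\{z\},\qquad \ell:=\sum_{w\in W'}|w|,\qquad \Phi:=\max(1,\max\ph).
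\]
A \emph{type} is a pair $t=(j,B_t)$ with $j\in\{0,\dots,2|W'|\}$ and $B_t\subseteq W'$. Let $T$ be the set of types and put $\ph(t):=\ph(B_t\cap W)$. We introduce new letters $P=\{p_t\mid t\in T\}$ and $Q=\{q_t\mid t\in T\}$. The \emph{control words} for $w\in W'$ are
\[
p_tw\quad(w\in B_t),\qquad\qquad p_t\,w\,q_{t'}\,w^{-1}\quad(w\notin B_t,\ t'\ne t).
\]
Let $L$ be the total length of all control words. Define
\begin{equation}\label{const}
J:=2\Phi(\ell+2),\qquad M:=8JL,\qquad \Lambda:=JL+2(M+\Phi)|T|,
\end{equation}
\begin{equation}\label{const2}
\lambda:=\Bigl\lceil\frac{\Lambda}{1-\theta}\Bigr\rceil,\qquad \mu:=\lambda-\frac{M+J|W'|}2 .
\end{equation}
All five numbers are positive integers. Let $Y[\ph]$ be the disjoint union of the following graphs over $A\cup P\cup Q$:
\begin{enumerate}
\item[(Y1)] $\lambda$ copies of the circle reading $zsz^{-1}s^{-1}$, for each $s\in S$;
\item[(Y2)] $\mu$ copies of the bouquet of loops labelled by $P$, and $\mu$ copies of the bouquet of loops labelled by $Q$;
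\item[(Y3)] $M+\ph(t)$ copies of the circle reading $p_tq_t$, for each $t\in T$;
\item[(Y4)] $J$ copies of the circle reading $u$, for each control word $u$.
\end{enumerate}
For a graph $Z$, put
\[
g(Z):=\sum_{Z'}\bigl(1+\theta(b(Z')-1)\bigr),
\]
where $Z'$ runs over the components of $Z$ that are not trees.

\smallskip
The first lemma is a standard nonpositive curvature estimate for $F(S)\times\mathbb Z$.

\begin{lemma}\label{comm}
In a graph $X$ over $A$, the number of $zsz^{-1}s^{-1}$-cycles, summed over $s\in S$, is at most $b(X)$.
\end{lemma}

\begin{proof}
We may discard the vertices and edges that lie on none of these cycles. An edge that is traversed exactly once in total does not separate its component, so its removal lowers both numbers by $1$. By induction, we may assume that every edge is traversed at least twice.

An $s$-edge, $s\in S$, has exactly two preimages in $C_{zsz^{-1}s^{-1}}\times X$, and now both lie on cycles. One of the two $s$-edges of $C_{zsz^{-1}s^{-1}}$ has an outgoing $z$-edge at each end, so the same is true of every $s$-edge of $X$. Every vertex lies on a cycle and is therefore an end of an $S$-edge. Hence there are as many $z$-edges as vertices, and $b(X)$ is at least the number $k$ of $S$-edges. Each cycle uses at least two of the $2k$ preimages of these edges, so there are at most $k$ cycles.
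\end{proof}

\begin{lemma}\label{upper}
Every graph $X$ over $A\cup P\cup Q$ satisfies $g(Y[\ph]\times X)\le(\lambda+\gamma)\,b(X)$.
\end{lemma}

\begin{proof}
Suppose that $X$ is a counterexample with $b(X)$ as small as possible. The contribution of (Y2) to $g(Y[\ph]\times X)$ is $\mu\,g(X_P)+\mu\,g(X_Q)$. The cycles coming from (Y3) and (Y4) that pass through a given vertex contribute at most $\Lambda$.

\smallskip
\emph{Step 1. Every component of $X_P$ or $X_Q$ has Betti number at most $1$.}
Otherwise, remove an edge from a circle in a component with a larger Betti number. Then $b(X)$ falls by $1$, while $g(Y[\ph]\times X)$ falls by at most $\theta\mu+\Lambda\le\lambda$. This gives a smaller counterexample.

\smallskip
Let $\mathcal I$ be the unlabelled bipartite graph in which each vertex of $X$ is joined to the three components of $X_A$, $X_P$, $X_Q$ containing it. Comparing Euler characteristics, we get
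\begin{equation}\label{betti}
b(X)=b(X_A)+b(X_P)+b(X_Q)+b(\mathcal I).
\end{equation}

\emph{Step 2. $\mathcal I$ is a forest.}
Otherwise, some edge of $\mathcal I$, joining a vertex $x$ to a component $Z$, lies on a circle. Split $x$ into two vertices, one of which keeps the ends of edges of $Z$ while the other keeps the remaining ends. The two vertices are still connected, so $b(X)$ falls by $1$. The graphs $X_A,X_P,X_Q$ change only by isolated vertices, so $g(Y[\ph]\times X)$ falls by at most $\Lambda\le\lambda$. Again we have a smaller counterexample.

\smallskip
Call the embedded circles of $X_P$ and $X_Q$ \emph{markers}. By \eqref{betti} and Step~2, the rational cycle space of $X$ is the direct sum of those of $X_A$, $X_P$, $X_Q$. A cycle coming from (Y3) or (Y4) traverses $P$-edges and $Q$-edges only forwards, so these edges do not cancel in its homology class. It follows that

\smallskip
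\begin{enumerate}
\item[$(*)$] every $P$-edge or $Q$-edge on such a cycle belongs to a marker, and the cycle traverses all edges of this marker.
\end{enumerate}

\smallskip
Let $U$ be the set of vertices that carry a $p_t$-loop and a $q_t$-loop for the same $t$. By Step~1, this type $t=t(x)$ is determined by $x\in U$. Put $n:=|U|$. Call the markers other than these $2n$ loops \emph{stray}, and let $m$ be their number. Then
\begin{equation}\label{betti2}
b(X)=b(X_A)+2n+m.
\end{equation}

\emph{Step 3. The contribution of {\rm(Y3)} is at most}
\begin{equation}\label{y3}
Mn+\sum_{x\in U}\ph(t(x))+\frac{M+\Phi}3\,m.
\end{equation}
Each letter of $P\cup Q$ occurs exactly once in the words $p_tq_t$, $t\in T$. Hence the $p_tq_t$-cycles together traverse each edge at most once. Suppose that such a cycle traverses only two markers, necessarily one in $X_P$ and one in $X_Q$. Every vertex of the cycle lies on both of them. Since $\mathcal I$ is a forest, they have only one common vertex. So they are the two loops at a vertex of $U$. Conversely, every vertex of $U$ gives such a cycle. Each remaining cycle traverses at least three stray markers, and \eqref{y3} follows from $(*)$.

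\smallskip
Call a pair $(x,w)\in U\times W'$ \emph{correct} if either $w\in B_{t(x)}$ and $xw=x$, or $w\notin B_{t(x)}$ and $xw$ is a vertex of $U$ different from $x$. Let $\eta$ be the number of incorrect pairs.

\smallskip
\emph{Step 4. The contribution of {\rm(Y4)} is at most}
\begin{equation}\label{y4}
J\bigl(|W'|\,n-\eta/2+Lm\bigr).
\end{equation}
By $(*)$, at most $Lm$ cycles of control words use an edge of a stray marker. Consider the other cycles. Say that such a cycle \emph{uses} $(x,w)$ if its word is a control word for $w$ and it traverses the $P$-loop at $x$. Each pair is used by at most one cycle. Indeed, $t(x)$ and, if $w\notin B_{t(x)}$, also $t(xw)$ determine the control word, and this word contains just one letter of $P$. A cycle of degree $1$ uses a correct pair, because vertices of different types are different. A cycle of degree $k\ge2$ must belong to a word $p_tw$, and it uses $k$ incorrect pairs. So the number of these cycles is at most $(|W'|n-\eta)+\eta/2$, which proves \eqref{y4}.

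\smallskip
We now add up. By Lemma~\ref{comm}, (Y1) contributes at most $\lambda\,b(X_A)$. By Step~1, (Y2) contributes $\mu(2n+m)$. The definitions \eqref{const} and \eqref{const2} give
\[
2\mu+M+J|W'|=2\lambda,\qquad \mu+\frac{M+\Phi}3+JL\le\lambda-\frac{JL-\Phi}3\le\lambda .
\]
Together with \eqref{betti2}--\eqref{y4}, this yields
\begin{equation}\label{sum}
g(Y[\ph]\times X)\le\lambda\,b(X)+\sum_{x\in U}\ph(t(x))-\frac{J\eta}2 .
\end{equation}

Recall that $A\subseteq W'$. If $a\in A$ and $(x,a)$ is correct, then $xa\in U$. Hence at least $(d+1)n-\eta$ edges of $X_A$ have both ends in $U$. So $b(X_A)\ge dn-\eta$, and \eqref{betti2} gives
\[
(d+2)n\le b(X)+\eta .
\]
Use Lemma~\ref{complete} to extend these edges to an action of $F(A)$ on $U$. For all but at most $(\ell+1)\eta$ points $x\in U$, every pair $(x,w)$ is correct and every path reading a word $w\in W'$ from $x$ stays in $U$. For such $x$, the set of $w\in W'$ fixing $x$ in the action is $B_{t(x)}$. Since $\gamma\le\Phi$, we obtain
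\[
\sum_{x\in U}\ph(t(x))\le\val(\ph)\,n+\Phi(\ell+1)\eta\le\gamma\,b(X)+\Phi(\ell+2)\eta=\gamma\,b(X)+\frac{J\eta}2 .
\]
By \eqref{sum}, $X$ is not a counterexample.
\end{proof}

\begin{lemma}\label{real}
There is an algorithm that, given $\theta$ and $\ph$, returns the integer $\lambda$ and a finitely generated subgroup $H$ of a free group such that, for every $\theta$-weight $f$,
\[
\kappa_f(H)=\kappa(H)=\lambda+\frac{\val(\ph)}{d+2}.
\]
\end{lemma}

\begin{proof}
List the components of $Y[\ph]$ and join each one to the next by an edge. Label these edges by distinct new letters. Let $Y$ be the resulting connected graph, and let $H$ be a subgroup that it represents. The constant function $1$ is a $\theta$-weight, so it suffices to compute $\kappa_f(H)$.

\smallskip
Let $K$ be represented by a connected graph $X$, and put
\[
X_0:=X_{A\cup P\cup Q},\qquad Z:=Y\times X,\qquad Z_0:=Y[\ph]\times X_0 .
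\]
Each new letter occurs once in $Y$, so the edges of $Z$ outside $Z_0$ project injectively to edges of $X$ outside $X_0$. Hence the map $H_1(Z)/H_1(Z_0)\to H_1(X)/H_1(X_0)$ is injective. Adding an edge to a graph raises $g$ by no more than it raises $b$. Therefore
\[
g(Z)-g(Z_0)\le b(Z)-b(Z_0)\le b(X)-b(X_0).
\]
Since $\lambda+\gamma\ge1$, Lemma~\ref{upper} gives $g(Z)\le(\lambda+\gamma)b(X)$. Thus $\kappa_f(H)\le\lambda+\gamma$.

\smallskip
Conversely, let $\Omega$ be a finite transitive $F(S)$-set and let $v$ be the average of $\ph$ over $\Omega$. Let $S$ act on the first factor of $\Omega\times\mathbb Z_k$, and let $z$ shift the second factor. Put $n:=k|\Omega|$. Colour the $n$ points greedily by $0,\dots,2|W'|$ so that, for $w\in W'$, the points $x$ and $xw$ have different colours whenever they are different. Let $t(x)$ consist of the colour of $x$ and the set $\{w\in W'\mid xw=x\}$. Form the Schreier graph of this action and attach loops labelled $p_{t(x)}$ and $q_{t(x)}$ at every vertex $x$.

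The resulting graph $X$ is connected, and $b(X)=(d+2)n+1$. Parts (Y1)--(Y4) give, respectively, $\lambda dn$, $2\mu n$, $(M+v)n$ and $J|W'|n$ components of $Y\times X$ with Betti number $1$. Consequently,
\[
\kappa_f(H)\ge\frac{(\lambda(d+2)+v)\,n}{(d+2)n+1}.
\]
Letting $k\to\infty$ and then taking the supremum over $\Omega$, we get $\kappa_f(H)\ge\lambda+\gamma$.
\end{proof}

\section{Encoding a recursively enumerable set}

This section is devoted to the following statement.

\begin{lemma}\label{digits}
For every recursively enumerable set $E$ of positive integers, there are a local function $\ph$ and a computable sequence of positive integers $t_1<t_2<\cdots$ such that
\[
\val(\ph)=6+\sum_{n\in E}4^{-t_n}.
\]
\end{lemma}

We will write down local rules which describe triangles containing the first $k$ steps of one fixed computation. Each triangle of size $k$ must point to four triangles of size $k-1$, which limits the density of such triangles to $4^{-k}$. Triangles of a certain size $k_n$ can run the $n$th test. If they pass it, then the triangles of size $t_n$ above them earn a reward.

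\smallskip
By Theorem~A and Lemma~\ref{three}, there is a computable sequence of tests $\psi_n$ over $C$ and rationals $\delta_n>0$ such that $\psi_n$ is satisfiable for $n\in E$ and $\val(\psi_n)\le1-\delta_n$ for $n\notin E$. Let $\ell_n$ be the total length of the words of $\psi_n$. Write the condition $\psi_n(x)=1$ as a conjunction of clauses, each of which is a disjunction of statements $xw=x$ and $xw\ne x$.

\smallskip
An \emph{instruction} is a letter of $C^{\pm1}$ or one of the symbols $\mathtt{eq}$, $\mathtt{neq}$, $\mathtt{and}$, $\mathtt{end}$, $\mathtt{pay}$, $\mathtt{idle}$. Encode the statement $xw=x$ as $w\,\mathtt{eq}$ and the statement $xw\ne x$ as $w\,\mathtt{neq}$. Encode a clause by the codes of its statements followed by $\mathtt{and}$. The $n$th \emph{block} consists of the codes of the clauses of $\psi_n$ followed by $\mathtt{end}$.

Blocks are evaluated by an automaton with states $(\xi,\zeta)\in\{0,1\}^2$ and initial state $(0,1)$. It reads an instruction together with a truth value $\tau$. The instructions $\mathtt{eq}$, $\mathtt{neq}$, $\mathtt{and}$, $\mathtt{end}$ change the state, respectively, to
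\[
(\xi\vee\tau,\zeta),\qquad(\xi\vee\neg\tau,\zeta),\qquad(0,\xi\wedge\zeta),\qquad(0,1).
\]
Other instructions leave it unchanged. If the automaton receives the truth value of $xw=x$ at the end of each statement of the $n$th block, then $\zeta=\psi_n(x)$ just before it reads $\mathtt{end}$.

\smallskip
Choose a deterministic Turing machine $\mathcal M$ that runs forever on a one-sided, initially blank tape and whose states are labelled by instructions. Let $\omega_j$ be the label of its state at time $j=0,1,\dots$. We require that, after all symbols $\mathtt{idle}$ are deleted, the sequence $\omega_0\omega_1\cdots$ consists of the blocks in order, each followed by $\mathtt{pay}$. Let the $n$th $\mathtt{end}$ be $\omega_{k_n-1}$ and the $n$th $\mathtt{pay}$ be $\omega_{t_n-1}$. We also require $\mathcal M$ to idle between them long enough that
\begin{equation}\label{wait}
4^{t_n-k_n}\ge\ell_n/\delta_n .
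\end{equation}
Such a machine exists because the blocks, $\ell_n$ and $\delta_n$ are computable. The sequence $t_n$ is computable by running $\mathcal M$.

\smallskip
Consider a finite set $\Omega$ on which the letters
\[
c_1,\ c_2,\ c_3,\quad\se,\ \su,\ \sv,\ \sh,\quad\sg_1,\dots,\sg_4
\]
act by permutations. Here $\se$ and $\su$ stand for steps to the east and upwards, and $\sv$ will hold the value of the word being read. Let $\Omega$ be coloured as follows, with finitely many colours. Each point is either \emph{unused} or a \emph{cell}, and the colour of a cell records
\begin{itemize}
\item which of the marks \emph{left}, \emph{diagonal}, \emph{top} it has;
\item its \emph{content}, that is, a tape symbol, possibly together with a state of $\mathcal M$;
\item two instructions, called \emph{current} and \emph{final};
\item a state of the automaton, a \emph{slot} in $\{1,2,3,4\}$, and whether it is \emph{flagged}.
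\end{itemize}
A cell that is both left and diagonal is an \emph{origin}. The first three rules apply to every cell $x$.

\smallskip
\begin{enumerate}
\item[(R1)] If $x$ is not diagonal, then $x\se$ is a cell that is not left and has the same top mark and current instruction as $x$.

\item[(R2)] If $x$ is not top, then $x\su$ is a nondiagonal cell with the same left mark, flag and final instruction as $x$. In this case, moreover, $x\se\su=x\su\se$ if $x$ is not diagonal, and $x\su\se$ is a diagonal cell if $x$ is diagonal.

\item[(R3)] An origin contains a blank and the initial state of $\mathcal M$. If $x$ is not top, then the content of $x\su$, and for diagonal $x$ also that of $x\su\se$, results by one step of $\mathcal M$ from the contents of $x\se^{-1},x,x\se$. Here the tape is understood to begin at a left cell and to be blank after a diagonal cell. If $x$ contains a state of $\mathcal M$, its current instruction is the label of that state. If $x$ is top, its two instructions agree.
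\end{enumerate}

\smallskip\noindent
The other four rules apply only to left cells $x$.

\smallskip
\begin{enumerate}
\item[(R4)] For $c\in C^{\pm1}$, the point $xc$ is a cell with the same marks and flag as $x$. If $x$ is not top, then $xc\su=x\su c$.

\item[(R5)] If $x$ is an origin, then $x\sv=x$ and its automaton state is $(0,1)$. If $x$ is not top, then the automaton state of $x\su$ results from that of $x$ by reading the current instruction $\iota$ of $x$ and the truth value of $x\sv=x$, and
\[
x\su\sv=\begin{cases}x\sv\iota\su&\text{if }\iota\in C^{\pm1},\\ x\su&\text{if }\iota\in\{\mathtt{eq},\mathtt{neq}\},\\ x\sv\su&\text{otherwise.}\end{cases}
\]
If $x$ is top and flagged and has current instruction $\mathtt{end}$, then $\zeta=1$ at $x$.

\item[(R6)] If $x$ is not top, then the following hold for $i=1,\dots,4$. The point $x\sg_i$ is a left cell. It is diagonal exactly when $x$ is, and top exactly when $x\su$ is. If $x\su$ is not top, then $x\sg_i\su=x\su\sg_i$. If $x$ is an origin, then $x\sg_i$ has slot $i$. If $x$ is a flagged origin whose final instruction is not $\mathtt{end}$, then $x\sg_i$ is flagged.

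\item[(R7)] If $x$ is a top origin, then none of $x\sh,x\sh^2,x\sh^3$ is a top origin.
\end{enumerate}

\smallskip
A \emph{defect} is a cell at which some rule fails. A \emph{reward} is a flagged origin with final instruction $\mathtt{pay}$. Put $\beta:=\sum_{n\in E}4^{-t_n}$.

\begin{lemma}\label{sound}
A coloured set $\Omega$ with $D$ defects has at most $\beta|\Omega|+6D$ rewards.
\end{lemma}

\begin{proof}
For an origin $x$, list the points $x\su^j\se^i$, $0\le i\le j$, in the lexicographic order of $(j,i)$. Stop at the first defect or on completing a row of top cells. By induction using (R1) and (R2), each listed point, including a final defect, is a cell which is left exactly when $i=0$ and diagonal exactly when $i=j$. So we can recover $x,i,j$ from the point by applying $\se^{-1}$ until we reach a left cell and then $\su^{-1}$ until we reach a diagonal cell. Thus the lists have no repetitions, are finite, and are disjoint for different origins.

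Call $x$ \emph{bad} if its list ends in a defect, and \emph{good} otherwise. There are at most $D$ bad origins. The \emph{size} of a good origin is the number of rows in its list. If $x$ is good of size $k$, then by (R1)--(R3) the rows contain the first $k$ configurations of $\mathcal M$. Hence $x\su^j$ has current instruction $\omega_j$ for $j<k$, and $x$ has final instruction $\omega_{k-1}$.

Let $a_k$ be the number of good origins of size $k$, and let $a_k^*$ be the number of flagged ones among them. The number of rewards is at most
\begin{equation}\label{rew}
D+\sum_{n\in E}a_{t_n}+\sum_{n\notin E}a^*_{t_n}.
\end{equation}

Let $x$ be good of size $k\ge2$. By (R6), its \emph{children} $x\sg_i$ are origins, each of which is either bad or good of size $k-1$. The slot of a child determines $i$, and hence $x$. Let $d_k$ be the number of bad children of good origins of size $k$. Then
\[
4a_k\le a_{k-1}+d_k\quad(k\ge2),\qquad\sum_kd_k\le D .
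\]
By (R7), $a_1\le|\Omega|/4$. It follows that $a_k\le4^{-k}|\Omega|+\sum_{j=2}^k4^{j-k-1}d_j$, and so
\begin{equation}\label{yes}
\sum_{n\in E}a_{t_n}\le\beta|\Omega|+D/3 .
\end{equation}

Now let $n\notin E$, and let $V$ be the set of flagged good origins of size $k_n$. By (R4), if $x\in V$ and $c\in C$, then $xc$ either lies in $V$ or is a bad origin. Let $\eta_n$ be the number of pairs $(x,c)\in V\times C$ of the second kind. Since $xc$ and $c$ determine $x$, we have $\sum_{n\notin E}\eta_n\le3D$.

Extend the partial maps $c\colon V\to V$ to an action by Lemma~\ref{complete}. For all but at most $\ell_n\eta_n$ points $x\in V$, the paths reading the words of $\psi_n$ from $x$ stay in $V$. Fix such an $x$. Let $w_j$ be the word formed by the letters of $C^{\pm1}$ that occur in $\omega_0\cdots\omega_{j-1}$ after the last $\mathtt{eq}$ or $\mathtt{neq}$, or from the beginning if there is none. We claim that
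\begin{equation}\label{reg}
x\su^j\sv=xw_j\su^j
\end{equation}
at all times $j$ during the $n$th block. When $w_j$ is empty, this follows directly from (R5). If \eqref{reg} holds for $j$ and $\omega_j=c\in C^{\pm1}$, then (R5), and (R4) applied above the good origin $xw_j$, give
\[
x\su^{j+1}\sv=xw_j\su^jc\su=xw_jc\su^{j+1}.
\]
The instruction $\mathtt{idle}$ also preserves \eqref{reg}, and the claim follows.

By \eqref{reg}, the automaton above $x$ receives the correct truth values throughout the $n$th block. The last condition of (R5) then shows that $\psi_n(x)=1$ in the extended action. Since $\val(\psi_n)\le1-\delta_n$, we conclude that $\delta_n a^*_{k_n}\le\ell_n\eta_n$.

For $k_n<k\le t_n$ we have $\omega_{k-1}\ne\mathtt{end}$, so (R6) gives $4a_k^*\le a^*_{k-1}+d_k$. Using \eqref{wait}, we obtain
\[
a^*_{t_n}\le4^{k_n-t_n}a^*_{k_n}+\sum_{k_n<k\le t_n}d_k\le\eta_n+\sum_{k_n<k\le t_n}d_k .
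\]
The intervals $(k_n,t_n]$ are disjoint, so $\sum_{n\notin E}a^*_{t_n}\le4D$. With \eqref{rew} and \eqref{yes}, this proves the lemma.
\end{proof}

\begin{lemma}\label{models}
There are coloured sets without defects in which the proportion of rewards is arbitrarily close to $\beta$.
\end{lemma}

\begin{proof}
Fix $m\ge1$ and let $E_m:=\{n\in E\mid t_n\le m\}$. For $n\in E_m$, choose a nonempty finite $F(C)$-set $\Omega_n$ on which $\psi_n=1$. Put $N:=4^m\prod_{n\in E_m}|\Omega_n|$, and take sets $I_k$ of size $4^{-k}N$ for $k=1,\dots,m$. For $n\in E_m$, identify $I_{k_n}$ with a disjoint union of copies of $\Omega_n$. Let $C$ act trivially on the other $I_k$.

The cells are the tuples $(k,y,i,j)$ with $y\in I_k$ and $0\le i\le j<k\le m$. Their number is less than
\[
N\sum_{k\ge1}4^{-k}\,\frac{k(k+1)}2=\frac{16}{27}N .
\]
Add unused points to make the total $N$. Within each triangle, let $\se$ and $\su$ increase $i$ and $j$, and let the marks, contents and instructions describe the first $k$ configurations of $\mathcal M$. Flag a cell if $k_n\le k\le t_n$ for some $n\in E_m$.

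On left cells, let $C$ act through the coordinate $y$, and put $(k,y,0,j)\sv:=(k,yw_j,0,j)$, with $w_j$ as in the proof of Lemma~\ref{sound}. Define the automaton states of left cells by (R5). For $k\ge2$, choose a bijection $(y,i)\mapsto y_i$ from $I_k\times\{1,2,3,4\}$ to $I_{k-1}$. Put $(k,y,0,j)\sg_i:=(k-1,y_i,0,j)$ for $j<k-1$, and give the origin $(k-1,y_i,0,0)$ the slot $i$. Let $\sh$ consist of $4$-cycles, each containing one of the $N/4$ top origins.

All maps defined so far are injective. Extend them to permutations, and complete the colours, arbitrarily. Rules (R1)--(R7) hold by construction, the last condition of (R5) because $\psi_n=1$ on $I_{k_n}$ for $n\in E_m$. The proportion of rewards is $\sum_{n\in E_m}4^{-t_n}$, which tends to $\beta$ as $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{digits}]
Introduce finitely many further letters, and fix a surjection from the subsets of these letters onto the colours. An action of the enlarged alphabet then defines a colouring: the colour of a point is determined by the set of new letters that fix it. Conversely, let $\Omega$ be a coloured set. Two disjoint copies of $\Omega$ arise in this way, since each new letter can be made either to fix or to interchange the two copies of any given point.

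Being a reward and being a defect are Boolean combinations of finitely many statements of the forms $xw=xw'$ and ``$xw$ has a given colour''. They therefore depend only on which of finitely many words fix $x$. Hence
\[
\ph(x):=6+\mathbf 1_{\{x\text{ is a reward}\}}-6\cdot\mathbf 1_{\{x\text{ is a defect}\}}
\]
is a local function. By Lemmas~\ref{sound} and~\ref{models}, $\val(\ph)=6+\beta$.
\end{proof}

\section{Proofs of Theorems~\ref{th1}--\ref{th3}}

\begin{proof}[Proof of Theorem~\ref{th1}]
(a) Apply Lemma~\ref{real} to the function $\ph$ of Lemma~\ref{digits}. We obtain a subgroup $H$ and positive integers $\lambda,d$ with
\[
\kappa(H)=\lambda+\frac{6+\beta}{d+2},\qquad\beta=\sum_{n\in E}4^{-t_n}.
\]
An oracle for $E$ computes $\beta$ to any precision. Conversely, suppose that $E\cap\{1,\dots,n-1\}$ is known, and subtract the corresponding terms from $\beta$. The remainder is at least $4^{-t_n}$ if $n\in E$ and at most $4^{-t_n}/3$ otherwise. So approximations to $\beta$ decide whether $n\in E$. Hence $\kappa(H)$ and $E$ have the same Turing degree.

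\smallskip
(b) By (a), $\kappa(H)$ is noncomputable. Algebraic numbers are computable, and an attained supremum in \eqref{kappa} would be rational. The inequality $|S(H,K)|\le q\,\rr(K)$ holds for all $K$ exactly when $q\ge\kappa(H)$, so an algorithm deciding it would compute $\kappa(H)$.

\smallskip
(c) Given a recursive bound, we could evaluate the ratio in \eqref{kappa} on the finitely many graphs within the bound. The largest result would be within $1/n$ of $\kappa(H)$, contrary to (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
Given a machine, take $\psi$ and $\delta$ from Theorem~A. Let $d$ be the size of the alphabet of $\psi$ and put $k:=\lceil1/\delta\rceil$. Lemma~\ref{real}, applied to $\ph=(d+2)k\psi$, returns $H$ and $\lambda$ with $\kappa(H)=\lambda+k\val(\psi)$. Put $N:=\lambda+k$. If the machine halts, then $\kappa(H)=N$. Otherwise, $\kappa(H)\le N-k\delta\le N-1$.
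\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
In both proofs above, $H$ comes from Lemma~\ref{real}. It suffices to apply that lemma with the given $\theta$.
\end{proof}

Two questions are left open. First, the rank of $F$ in Theorem~\ref{th1} is finite but very large, and we do not know whether it can be reduced to $2$. Second, Step~1 of Lemma~\ref{upper} needs $\theta<1$, so our results do not cover the weight $f(r)=r$. It would be interesting to know whether the best constant for the sum of the unreduced ranks $\rr(H\cap sKs^{-1})$ can also be noncomputable.

\end{document}
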